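\documentclass[fleqn,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\I}{\mathsf{i}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\z}{\mathsf{0}}
\newcommand{\si}{\mathbin{|}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ac}{=_{\AC}}
\newcommand{\xH}{\mathcal{H}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\nR}[1]{\xrightarrow{\,#1\,}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Hydra Battles and AC Termination: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
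Hirokawa and Middeldorp encoded the Battle of Hercules and Hydra in fourteen
rewrite rules with an AC symbol. They proved termination of these rules by
type introduction, many-sorted semantic labeling and an AC-compatible path
order. We prove the same theorem, for all unsorted terms, with none of these
tools: every rewrite step decreases a pair consisting of an ordinal and a
natural number. The proof also covers a variant of the encoding whose
termination was left open.
\end{abstract}

\section{Introduction}

Hercules faces a Hydra, a finite unordered tree whose leaves are its heads.
At stage $n = 0, 1, 2, \dots$ of the battle he removes a head of his choice.
If that head had a grandparent, what is left of the subtree at its parent is
replaced by $n+2$ copies of itself. A battle may begin as follows:
\begin{center}
\tikzset{hydra/.style={grow=up,level distance=5mm,sibling distance=6mm,
  every node/.style={circle,draw,inner sep=0pt,minimum size=1.8mm}}}
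\begin{tikzpicture}[hydra]
\node {} child { node {} child { node {} child { node[fill] {} } } };
\end{tikzpicture}
\qquad $\Rightarrow$ \qquad
\begin{tikzpicture}[hydra]
\node {} child { node {} child { node[fill] {} } child { node[fill] {} } };
\end{tikzpicture}
\qquad $\Rightarrow$ \qquad
\begin{tikzpicture}[hydra]
\node {} child { node {} child { node[fill] {} } }
         child { node {} child { node[fill] {} } }
         child { node {} child { node[fill] {} } };
\end{tikzpicture}
\end{center}
Kirby and Paris~\cite{KP82} showed that Hercules wins whatever he does, and
that Peano arithmetic cannot prove this, even if attention is restricted to
computable strategies.

Most rewrite systems for the battle fix one strategy~\cite{DJ90,DM07,T98}.
The system $\xH$ of Hirokawa and Middeldorp~\cite{HM23,HM25} captures all
strategies by means of an associative and commutative symbol. Their main
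theorem says that $\xH$ is AC terminating on \emph{all} terms, including
those that do not describe a state of the battle. The proof passes from
$\xH$ to a sorted system and from there to an infinite labeled system, which
is finally oriented by a path order.

In this article we measure the terms of $\xH$ directly. Two observations make
this possible. First, as long as the arguments that hold stage numbers are
set aside, the usual ordinal interpretation is strictly monotone, and with
suitable constants it decreases on twelve of the fourteen rules. Second, an
arbitrary term in the place of a stage number behaves like a natural number
once it is known to terminate, and this knowledge comes for free from
structural induction. The only facts we use without proof are K\H{o}nig's
lemma and elementary ordinal arithmetic.

Section~\ref{sec:preliminaries} fixes notation, and
Section~\ref{sec:encoding} recalls the rules and states the theorem.
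Section~\ref{sec:counters} turns terminating terms into numbers, and
Section~\ref{sec:termination} defines the measure and proves the theorem.
We compare with earlier proofs in Section~\ref{sec:related} and close in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:preliminaries}

Terms are unsorted and may contain variables. The size $|t|$ of a term $t$ is
its number of occurrences of function symbols and variables. We have one AC
symbol $\si$, written infix, and $\ac$ is the congruence generated by all
instances of the \emph{AC equations}
$(x \si y) \si z \approx x \si (y \si z)$ and $x \si y \approx y \si x$.
AC-equivalent terms have the same size, and every equivalence class is
finite. For a term rewrite system (TRS) $\xR$ with rewrite relation
$\to_\xR$, we write $\to_{\xR/\AC}$ for
${\ac} \cdot {\to_\xR} \cdot {\ac}$. If this relation admits no infinite
sequence, $\xR$ is \emph{AC terminating}.

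All ordinals below are smaller than $\epsilon_0$. The \emph{natural sum}
$\alpha \oplus \beta$ is obtained by adding the coefficients in the Cantor
normal forms of $\alpha$ and $\beta$. For $k \in \mathbb{N}$, the natural sum
of $k$ copies of $\alpha$ is denoted by $\alpha \otimes k$. We need the
following standard facts.
\begin{itemize}
\item[(O1)] The operation $\oplus$ is associative and commutative, and
$\alpha \oplus k = \alpha + k$ for $k \in \mathbb{N}$.
\item[(O2)] Both $\alpha \oplus \beta$ and $\omega^\alpha$ are strictly
increasing in $\alpha$.
\item[(O3)] If $\alpha, \beta < \omega^\gamma$ then
$\alpha \oplus \beta < \omega^\gamma$.
\end{itemize}
Pairs of an ordinal and a natural number are compared lexicographically:
$(\alpha,a) > (\beta,b)$ if $\alpha > \beta$, or $\alpha = \beta$ and
$a > b$. This order is well-founded.

\section{Encoding}
\label{sec:encoding}

\begin{defi}[\cite{HM25}]
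The signature has constants $\z$ and $\h$, unary symbols $\s$, $\I$, $\E$,
and binary symbols $\si$, $\A$, $\B$, $\C$, $\D$. With variables $n$, $x$ and
$y$, the rules of $\xH$ are
\begin{align*}
\A(n,\I(\h)) &\nR{1} \A(\s(n),\h) &
\D(n,\I(\I(x))) &\nR{8} \I(\D(n,\I(x))) \\
\A(n,\I(\h \si x)) &\nR{2} \A(\s(n),\I(x)) &
\D(n,\I(\I(x) \si y)) &\nR{9} \I(\D(n,\I(x)) \si y) \\
\A(n,\I(x)) &\nR{3} \B(n,\D(\s(n),\I(x))) &
\D(n,\I(\I(\h \si x) \si y)) &\nR{10} \I(\C(n,\I(x)) \si y) \\
\C(\z,x) &\nR{4} \E(x) &
\D(n,\I(\I(\h \si x))) &\nR{11} \I(\C(n,\I(x))) \\
\C(\s(n),x) &\nR{5} x \si \C(n,x) &
\D(n,\I(\I(\h) \si y)) &\nR{12} \I(\C(n,\h) \si y) \\
\I(\E(x) \si y) &\nR{6} \E(\I(x \si y)) &
\D(n,\I(\I(\h))) &\nR{13} \I(\C(n,\h)) \\
\I(\E(x)) &\nR{7} \E(\I(x)) &
\B(n,\E(x)) &\nR{14} \A(\s(n),x)
\end{align*}
\end{defi}

A Hydra $H$ is written with $\h$ for heads, $\I$ for inner nodes and $\si$
between siblings, and $\A(\s^j(\z),H)$ stands for $H$ at stage $j$. The
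symbol $\D$ descends to a head, $\C$ produces the copies, and $\E$ climbs
back to $\B$, which waits at the root. That this models the battle exactly is
shown in \cite[Section~3]{HM25}. It is a separate matter from termination and
plays no role below.

The conclusion of \cite{HM25} leaves open whether termination is preserved
when rule~6 is replaced by
\[
\E(x) \si y \nR{15} \E(x \si y)
\]
Since this rule costs us just one more inequality, we add it and work with
$\xH^+ = \xH \cup \{15\}$.

\begin{thm}
\label{thm:main}
The TRS $\xH^+$ is AC terminating. In particular, so are its subsystems
$\xH$ and $\xH^+ \setminus \{6\}$.
\end{thm}

From now on $\to$ abbreviates $\to_{\xH^+/\AC}$, and a term is
\emph{terminating} if no infinite $\to$-sequence starts from it.

\section{Counters}
\label{sec:counters}

We call the first argument of $\A$, $\B$, $\C$ or $\D$ a \emph{counter}. In a
battle all counters are numerals. In general a counter can be any term, and
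it can be rewritten as well as duplicated (by rule~3).

The relation $\to$ is finitely branching, because $\xH^+$ and all AC
equivalence classes are finite. By K\H{o}nig's lemma, only finitely many
rewrite sequences start from a terminating term. So the following maximum
exists.

\begin{defi}
The \emph{norm} of a terminating term $c$ is the natural number
\[
\norm{c} = 1 + \max \{\, j + |d| \;:\; j \geqslant 0 \text{ and }
c \to^j d \,\}
\]
\end{defi}

Note that $\norm{c} \geqslant 2$. For numerals we have
$\norm{\s^j(\z)} = j + 2$.

\begin{lem}
\label{lem:norm}
Let $c$ and $d$ be terms.
\begin{enumerate}
\item[(1)] If $c$ is terminating and $c \ac d$ then $d$ is terminating and
$\norm{c} = \norm{d}$.
\item[(2)] If $c$ is terminating and $c \to d$ then $d$ is terminating and
$\norm{c} > \norm{d}$.
\item[(3)] The term $\s(c)$ is terminating if and only if $c$ is, and then
$\norm{\s(c)} = \norm{c} + 1$.
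\end{enumerate}
\end{lem}

\begin{proof}
In (1), $c$ and $d$ have the same size and the same $\to$-successors. In (2),
every sequence from $d$ can be prefixed with the step $c \to d$. As to (3),
neither a rule nor an AC equation applies at a root symbol $\s$. Hence the
sequences from $\s(c)$ are precisely the sequences from $c$ with $\s$ put on
top of every term.
\end{proof}

\section{Termination}
\label{sec:termination}

We first measure terms whose counters are known to terminate.

\begin{defi}
\label{def:measure}
\emph{Safe} terms are defined inductively. Variables, $\z$ and $\h$ are safe.
If $t$ and $u$ are safe and $c$ is any terminating term, then
\[
\s(t) \qquad \I(t) \qquad \E(t) \qquad t \si u \qquad
\A(c,t) \qquad \B(c,t) \qquad \C(c,t) \qquad \D(c,t)
\]
are safe. The \emph{measure} $[t]$ of a safe term $t$ is a pair of an ordinal
and a natural number, called its \emph{weight}. Variables, $\z$ and $\h$ have
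measure $(1,2)$. For $[t] = (\alpha,a)$, $[u] = (\beta,b)$ and $k = \norm{c}$
we put
\begin{align*}
[\s(t)] &= (\alpha,\ a) &
[\A(c,t)] &= (\alpha + 1,\ ka) \\
[\I(t)] &= (\omega^\alpha,\ a + 1) &
[\B(c,t)] &= (\alpha,\ ka) \\
[\E(t)] &= (\alpha + 2,\ a + 1) &
[\C(c,t)] &= ((\alpha + 2) \otimes k,\ ka) \\
[t \si u] &= (\alpha \oplus \beta,\ ab) &
[\D(c,t)] &= (\alpha,\ ka)
\end{align*}
\end{defi}

All weights are at least $2$. The summand $2$ for $\E$ pays for the round
trip from $\B$ to $\A$ and back: rule~14 uses up one unit and rule~3 the
other.

\begin{exa}
The first move of the battle in the introduction is measured as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cl@{\qquad}l}
& \A(\z,\I(\I(\I(\h)))) & (\omega^{\omega^\omega} + 1,\ 10) \\
\nR{3} & \B(\z,\D(\s(\z),\I(\I(\I(\h))))) & (\omega^{\omega^\omega},\ 30) \\
\nR{8} & \B(\z,\I(\D(\s(\z),\I(\I(\h))))) & (\omega^{\omega^\omega},\ 26) \\
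\nR{13} & \B(\z,\I(\I(\C(\s(\z),\h)))) & (\omega^{\omega^9},\ 16) \\
\nR{5} & \B(\z,\I(\I(\h \si \C(\z,\h)))) & (\omega^{\omega^7},\ 20) \\
\nR{4} & \B(\z,\I(\I(\E(\h) \si \h))) & (\omega^{\omega^4},\ 16) \\
\nR{6} & \B(\z,\I(\E(\I(\h \si \h)))) & (\omega^{\omega^2 + 2},\ 14) \\
\nR{7} & \B(\z,\E(\I(\I(\h \si \h)))) & (\omega^{\omega^2} + 2,\ 14) \\
\nR{14} & \A(\s(\z),\I(\I(\h \si \h))) & (\omega^{\omega^2} + 1,\ 18)
\end{array}
\]
\end{exa}

\begin{lem}
\label{lem:ac}
If $t$ is safe and $t \ac u$ then $u$ is safe and $[t] = [u]$.
\end{lem}

\begin{proof}
It suffices to treat one application of an AC equation, in either direction.
We use induction on $t$. An application at the root regroups or swaps safe
terms, and both $\oplus$ and multiplication are associative and commutative.
Below the root, use Lemma~\ref{lem:norm}(1) if the affected argument of $t$
is a counter, and the induction hypothesis otherwise.
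\end{proof}

\begin{lem}
\label{lem:step}
If $t$ is safe and $t \to_{\xH^+} u$ then $u$ is safe and $[t] > [u]$.
\end{lem}

\begin{proof}
We use induction on $t$. There are three cases, depending on where the step
takes place.

\smallskip\noindent
(1) \emph{At the root.} Let $t = \ell\sigma$ and $u = r\sigma$ for a rule
$\ell \to r$. In all rules, $x$ and $y$ occur only outside counters, $n$
occurs only inside counters, and every counter is $\z$, $n$ or $\s(n)$. In
view of Lemma~\ref{lem:norm}(3), the $\sigma$-instance of a side of a rule is
therefore safe if and only if $x\sigma$ and $y\sigma$ are safe and $n\sigma$
is terminating, as far as these variables occur in that side. Every variable
of $r$ occurs in $\ell$, so $u$ is safe.

Write $[x\sigma] = (\alpha,a)$, $[y\sigma] = (\beta,b)$ and
$k = \norm{n\sigma}$ for the variables that occur. Rules 7, 8, 11 and 13 are
rules 6, 9, 10 and 12 with ``${} \si y$'' deleted, and for them we put
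$(\beta,b) = (0,1)$. The ordinals of $t$ and $u$ are as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l@{\qquad}rcl}
\text{rule} & \text{ordinal of $t$} & & \text{ordinal of $u$} \\ \hline
1 & \omega + 1 & > & 2 \\
2 & \omega^{\alpha+1} + 1 & > & \omega^\alpha + 1 \\
3 & \omega^\alpha + 1 & > & \omega^\alpha \\
4 & (\alpha + 2) \otimes 2 & > & \alpha + 2 \\
5 & (\alpha + 2) \otimes (k+1) & > &
    \alpha \oplus ((\alpha + 2) \otimes k) \\
6,\ 7 & \omega^{(\alpha \oplus \beta) + 2} & > &
    \omega^{\alpha \oplus \beta} + 2 \\
8,\ 9 & \omega^{\omega^\alpha \oplus \beta} & = &
    \omega^{\omega^\alpha \oplus \beta} \\
10,\ 11 & \omega^{\omega^{\alpha+1} \oplus \beta} & > &
    \omega^{((\omega^\alpha + 2) \otimes k) \oplus \beta} \\
12,\ 13 & \omega^{\omega \oplus \beta} & > & \omega^{3k \oplus \beta} \\
14 & \alpha + 2 & > & \alpha + 1 \\
15 & (\alpha + 2) \oplus \beta & = & (\alpha \oplus \beta) + 2
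\end{array}
\]
The entries for rules 4 and 5 use $\norm{\z} = 2$ and
$\norm{\s(n\sigma)} = k+1$. For rules 6 and 7 we apply (O3) to the ordinals
$\omega^{\alpha \oplus \beta}$ and $2$, which lie below
$\omega^{(\alpha \oplus \beta) + 2}$. For rules 10 and 11, both
$\omega^\alpha$ and $2$ lie below $\omega^{\alpha+1}$, so (O3) gives
$(\omega^\alpha + 2) \otimes k < \omega^{\alpha+1}$. Everything else is
immediate from (O1) and (O2). In the two rows with equal ordinals the weight
decreases:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l@{\qquad}rcl@{\qquad}l}
8,\ 9 & k((a+1)b + 1) & > & k(a+1)b + 1 & \text{because $k \geqslant 2$} \\
15 & (a+1)b & > & ab + 1 & \text{because $b \geqslant 2$}
\end{array}
\]

\smallskip\noindent
(2) \emph{In the counter of the root symbol.} So $t = f(c,v)$ and
$u = f(d,v)$ with $f \in \{\A,\B,\C,\D\}$ and $c \to d$. By
Lemma~\ref{lem:norm}(2), $d$ is terminating and $\norm{c} > \norm{d}$. Hence
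$u$ is safe. Lowering $k$ in Definition~\ref{def:measure} does not raise the
ordinal and strictly lowers the weight, so $[t] > [u]$.

\smallskip\noindent
(3) \emph{In another argument of the root symbol.} That argument is safe. By
the induction hypothesis it is replaced by a safe term of smaller measure,
and so $u$ is safe. In each clause of Definition~\ref{def:measure} the
ordinal is strictly increasing in $\alpha$ (and $\beta$) and independent of
the weights, while the weight is strictly increasing in $a$ (and $b$). So if
the ordinal of the argument drops, the ordinal of $t$ drops. Otherwise the
argument keeps its ordinal and loses weight, and the same is true of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmata~\ref{lem:ac} and~\ref{lem:step}, a $\to$-step leads from a safe
term to a safe term of smaller measure. Hence safe terms are terminating.

It remains to see that every term is safe, which we show by structural
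induction. Variables and constants are safe. The arguments of any other term
are safe by the induction hypothesis, and thus also terminating by the
previous paragraph. So the term is safe by Definition~\ref{def:measure}.
\end{proof}

\section{Related Work}
\label{sec:related}

The only earlier termination proof for $\xH$ that we know of is the one by
Hirokawa and Middeldorp. (They report in \cite[Section~7]{HM25} that a
previous attempt of theirs by a semantic method was flawed.) It has three
parts. A persistency theorem of Middeldorp and Ohsaki~\cite{MO00} reduces the
problem to well-sorted terms. Next, semantic labeling~\cite{Z95} is extended
to many-sorted AC rewriting and applied with an ordinal quasi-model. The
resulting infinite system is then oriented by Rubio's AC-RPO~\cite{R02} in
\cite{HM23}, and by the lighter AC-MPO in \cite{HM25}. The basic properties
of AC-MPO take eight lemmata, and its well-foundedness rests on the theory of
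simplification orders, hence on Kruskal's tree theorem.

The ordinal component of our measure is adapted from their quasi-model, which
in turn builds on the assignment of Kirby and Paris~\cite{KP82}. Accordingly,
the table in Lemma~\ref{lem:step} has a close counterpart in
\cite[Section~4]{HM25}. There it prepares the labeling, whereas here it is
most of the proof. We changed the interpretations of $\A$, $\C$ and $\E$ so
that rules 3--5 decrease strictly. Strict monotonicity outside counters then
leaves only rules 8 and 9 of $\xH$, for which the weight suffices. This
removes both the labeling and the path order, and the norm removes the sorts.
AC termination of their labeled system follows in turn from
Theorem~\ref{thm:main}. Indeed, erasing labels shows that an infinite
sequence would from some point on consist of label-lowering steps only, and
each of these decreases the natural sum of all labels.

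Combining an ordinal lexicographically with further data is a known device.
Touzet~\cite{T98} proved termination of her encoding with triples of an
ordinal and two natural numbers, and Saito and Hirokawa~\cite{SH26} recently
simplified that proof by combining her ordinal interpretation with a
Knuth--Bendix order. Both proofs use an order that is compatible with the
embedding rules $f(x_1,\dots,x_m) \to x_i$. This is impossible for $\xH$,
which is not simply terminating \cite[Section~6]{HM25}: for $t = \I(\h)$ and
$c = \E(t)$ we have the cycle
\[
\A(c,t) \nR{3} \B(c,\D(\s(c),t)) \to_{\mathsf{emb}}^{2} \B(c,\E(t))
\nR{14} \A(\s(c),t) \to_{\mathsf{emb}} \A(c,t)
\]
Our measure avoids the obstacle because a counter contributes its norm and
not its ordinal.

The treatment of counters also has precedents. Using the length of the
longest reduction of a terminating subterm as an induction parameter is
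familiar from strong normalization proofs for typed lambda
calculi~\cite{GLT89}. Assuming that arguments terminate is central to
Buchholz's well-foundedness proofs for path orders~\cite{B95} and to the
dependency pair method~\cite{AG00}. No result from these works is needed
here.

\section{Conclusion}
\label{sec:conclusion}

We proved AC termination of the Hydra system of Hirokawa and Middeldorp on
arbitrary terms by a single lexicographic measure and structural induction.
The same measure settles the variant with the rule
$\E(x) \si y \to \E(x \si y)$. Since the proof requires no termination
theory, it should be a convenient starting point for the formalization asked
for in \cite{HM25}. The norm is defined in terms of the rewrite relation
itself, however, and how a termination tool could find such a proof remains
to be investigated.

\end{document}
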